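\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eq#1{(\ref{#1})}
\def\cH{{\cal H}}
\def\cD{{\cal D}}
\def\tr{{\rm tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\sm{\setminus}

\begin{document}

\title{Canonical tensor models beyond cubic order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonian constraint of the canonical tensor model is known to be essentially unique when it is at most cubic in the canonical variables. Whether uniqueness survives without this bound has been an open question. This paper shows that it fails already at quintic order. Any contraction of copies of one canonical tensor remains first class when its indices are contracted with an arbitrary polynomial of the symmetric $gl(N)$ generator. Two converse results are then proved, with no bound on the degree, for one-particle irreducible constraints of real symmetric tensors at sufficiently large $N$. First, this construction gives all the scale covariant Hamiltonian constraints. Second, exactly two one-parameter families are time reversal invariant and quadratic in the momenta: the known cubic one and a new quintic one. The proofs rest on an analysis of the small edge cuts of trivalent graphs.
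\end{abstract}

\section{Introduction}
\label{sec:intro}

If spacetime is to emerge from discrete degrees of freedom, the discrete theory needs a counterpart of general covariance. Tensor models were introduced to describe Euclidean simplicial gravity \cite{ADJ,S91,GG}, and in their original form they have no time. Sasakura's canonical tensor model \cite{local} supplies one in the manner of canonical general relativity, by taking the Hamiltonian to be a combination of first class constraints. In general relativity the constraint algebra largely determines the Hamiltonian \cite{HKT}, and one can ask whether the same is true for tensors.

This was examined in \cite{unique}, for a conjugate pair $M_{abc},\pi_{abc}$ $(a,b,c=1,\dots,N)$, under six assumptions: (i) the Hamiltonian constraint $\cH_a$ carries one index; (ii) the kinematical symmetry is $O(N)$, with generators $\cD_{ab}$; (iii) $\cH_a$ and $\cD_{ab}$ are first class; (iv) $\cH_a$ is even in $\pi$; (v) $\cH_a$ is a polynomial of degree at most three; (vi) the algebra contains only connected terms. For real symmetric tensors the only momentum dependent solution is
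\be
\cH_a=\pi_{abc}K_{bc}+\lambda M_{abb},\qquad
K_{ab}\equiv\tfrac12(\pi_{acd}M_{bcd}+\pi_{bcd}M_{acd}).
\label{eq:cubic}
\ee
Later work on the model, including its scale invariant version \cite{scaling}, its continuum limit \cite{SS,CSS} and its super-extension \cite{OSp}, is based on \eq{eq:cubic}.

Assumption (v) was imposed only to keep the computation finite. Narain and Sasakura \cite[Section 2]{mother} singled it out as the fragile one. They left open whether the model is still unique without it, and expected closure to be hard to achieve at higher orders.

The purpose of this paper is to settle that question and to classify the solutions in two natural classes. Call $\cH_a$ {\it irreducible} if each of its terms is connected and stays connected when any one contraction is cut. Call it {\it scale covariant} if the degree in $M$ minus the degree in $\pi$ is the same for all its terms, so that the scaling constraint of \cite{scaling} can be added. The constraint \eq{eq:cubic} is irreducible, and it is scale covariant for $\lambda=0$. The results are as follows.

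\medskip\noindent
{\bf (A)} Let $\Phi$ be $M$ or $\pi$. Let $h_a(\Phi;g)$ be any linear combination of contractions of copies of $\Phi$ with one free index, in which every pair of indices is contracted with a symmetric matrix $g$. Then, for every polynomial $f$ and every $N$,
\be
\cH_a=h_a\bigl(\Phi;f(K)\bigr)
\label{eq:family}
\ee
and $\cD_{ab}$ are first class. Infinitely many of these constraints satisfy all the assumptions except (v). The simplest is
\be
\cH_a=M_{abc}K_{bd}K_{dc}+\lambda M_{abb}.
\label{eq:quintic}
\ee

\noindent
{\bf (B)} Every irreducible, scale covariant polynomial solution of (i)--(iii) has the form \eq{eq:family}.

\medskip\noindent
{\bf (C)} Every irreducible polynomial solution of (i)--(iv) that has degree two in $\pi$, and any degree in $M$, is a multiple of \eq{eq:cubic} or \eq{eq:quintic}.

\medskip
In (B) and (C) the tensors are real and symmetric, $N\geq 3n-2$ where $n$ is the degree of $\cH_a$, and terms proportional to $\cD_{ab}$ are disregarded. Since $n$ is necessarily odd, \eq{eq:quintic} shows that the bound in (v) cannot be raised at all.

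Graphs were already the main tool of \cite{unique}, and the idea of contracting the tensor with a symmetric quadratic generator is from \cite{local}. Here the graphs are not enumerated. For each unwanted candidate, one graph is found in the Poisson bracket whose coefficient cannot cancel.

Section \ref{sec:family} proves (A) and discusses equivalences among the new models. Sections \ref{sec:graph} and \ref{sec:poisson} turn closure into a condition on graphs, and Section \ref{sec:cuts} collects the facts about cuts that are needed to solve it. Sections \ref{sec:solution} and \ref{sec:mixed} prove (B), and Section \ref{sec:quadratic} proves (C). Section \ref{sec:summary} gives a summary and explains the limits of the classification.

\section{A family of Hamiltonian constraints}
\label{sec:family}

Let $M_{abc}$ and $\pi_{abc}$ be real and symmetric, with the non-vanishing bracket
\be
\{M_{abc},\pi_{def}\}=\tfrac12\sum_{\sigma}\delta_{a\sigma(d)}\delta_{b\sigma(e)}\delta_{c\sigma(f)},
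\ee
where $\sigma$ permutes $d,e,f$. Put $L_{ab}=\pi_{acd}M_{bcd}=K_{ab}+\cD_{ab}$, with $\cD$ antisymmetric. Write $L(V)=V_{ab}L_{ab}$, $D(V)=V_{ab}\cD_{ab}$ and $H(T)=T_a\cH_a$. Then
\be
\{M,L(V)\}=V\cdot M,\quad \{\pi,L(V)\}=-V^{t}\cdot\pi,\quad \{L(U),L(V)\}=L([U,V]),
\label{eq:gl}
\ee
where $V\cdot{}$ is the sum of the actions of $V$ on the three indices. In particular the bracket of two components of $K$ is proportional to $\cD$. For antisymmetric $V$, covariance gives $\{D(V),H(T)\}=H(VT)$. Assumption (iii) therefore means that $\{\cH_a,\cH_b\}$ is a combination of the constraints with polynomial coefficients.

Take $\cH_a$ as in \eq{eq:family}, and put $\eta=1$ for $\Phi=M$ and $\eta=-1$ for $\Phi=\pi$. Define the symmetric matrices $R(T)=\partial(T_ah_a)/\partial g$ at $g=f(K)$, and $\tilde T=\partial H(T)/\partial K$ with the explicit $\Phi$'s held fixed. Both are polynomial. In a basis where $K$ is diagonal with eigenvalues $k_i$,
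\be
\tilde T_{ij}=\frac{f(k_i)-f(k_j)}{k_i-k_j}\,R(T)_{ij}\qquad\hbox{(no sum)}.
\ee
Let $\delta_V$ be the variation $\delta\Phi=V\cdot\Phi$ at fixed $K$, with $V$ symmetric. It inserts $V$ on the free index and at both ends of each contraction, so
\be
\delta_VH(T)=H(VT)+\tr\bigl[R(T)\bigl(Vf(K)+f(K)V\bigr)\bigr].
\label{eq:variation}
\ee
The explicit $\Phi$'s commute with each other. The chain rule and \eq{eq:gl} thus give
\[
\{H(T^1),H(T^2)\}=D([\tilde T^1,\tilde T^2])+\eta\bigl(\delta_{\tilde T^2}H(T^1)-\delta_{\tilde T^1}H(T^2)\bigr).
\]
The trace term of $\delta_{\tilde T^2}H(T^1)$ is
\[
\sum_{i,j}\frac{f(k_i)^2-f(k_j)^2}{k_i-k_j}\,R(T^1)_{ij}R(T^2)_{ij}.
\]
This is symmetric in $T^1,T^2$ and cancels. Hence the algebra closes:
\be
\{H(T^1),H(T^2)\}=D([\tilde T^1,\tilde T^2])+\eta\,H(\tilde T^2T^1-\tilde T^1T^2).
\label{eq:algebra}
\ee

If $h$ is irreducible, all the terms of $\tilde T$ are connected, and so are all the terms of \eq{eq:algebra}. Since $K$ is odd in $\pi$, assumption (iv) holds for $\Phi=M$ with any $h$ and even $f$. It also holds for $\pi_{abc}f(K)_{bc}$ with odd $f$. This proves (A). Only \eq{eq:gl} has been used, so \eq{eq:algebra} is equally valid for the Hermitian tensors of \cite{unique} and for symmetric tensors of any odd rank.

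For the quintic constraint \eq{eq:quintic}, $\tilde T=K\hat T+\hat TK$ with $\hat T_{bc}=T_aM_{abc}$. The last term of \eq{eq:algebra} is then $H(\hat T^2KT^1-\hat T^1KT^2)$. Since $\hat T^1T^2=\hat T^2T^1$, it is removed by the redefinition $H(T)\to H(T)+D([\hat T,K])$. Two Hamiltonian constraints then close on the kinematical generators alone, as in general relativity.

Some members of the family are canonically related. Let $\varphi=\psi'$ be real analytic, and consider the flow generated by $\tr\,\psi(K)$. It preserves $\cD$ and the spectrum of $K$, and so exists for all times. On $\cD=0$ it fixes $K$, and at unit time it acts on each index of $\Phi$ by $e^{\eta\varphi(K)}$. It therefore relates the constraint surfaces of $f$ and $e^{2\eta\varphi}f$, so that only the real zeros of $f$ and their multiplicities matter. For example, \eq{eq:quintic} with $\lambda>0$ is related in this way to $M_{abb}$. A similar role is played by the zeros of the free function in deformed spherical gravity \cite{AB}.

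The zeros do produce new models. An $O(N)$-equivariant canonical transformation fixes the origin and preserves $\cD$. The order of vanishing of $\cH_a$ at the origin, modulo $\cD$, is therefore unchanged by such transformations and by smooth invertible recombinations of the constraints. This order can be read off on the subspace where only $M_{111}$ and $\pi_{111}$ are non-zero. It is $4j+1$ for $M_{abc}(K^{2j})_{bc}$, and it is $1$ or $3$ for \eq{eq:cubic}. The models with $j=1,2,\dots$ are thus inequivalent to each other and to \eq{eq:cubic}, for every $N$. For $\lambda<0$ and $N=1$, the constraint surface of \eq{eq:quintic} has five connected components, whereas that of \eq{eq:cubic} is always connected.

\section{Graphical representation}
\label{sec:graph}

A contraction is represented by a trivalent graph whose vertices have the {\it colour} $M$ or $\pi$. A free index is a {\it leg}, which ends at a {\it terminal} $a$ or $b$. Terminals are not counted as vertices. A vertex carrying a leg is a {\it root}, and the edges other than legs are {\it internal}. A graph is irreducible if at least two internal edges leave every non-empty proper set of vertices.

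Graphs with at most $N$ edges, legs included, represent linearly independent polynomials. Indeed, giving each edge its own index value produces a monomial from which the graph can be recovered. The graphs in $\{\cH_a,\cH_b\}$ have at most $2n-2$ vertices and hence at most $3n-2$ edges. This is the origin of the bound on $N$.

Two vertices joined by a double edge form a {\it bubble}. A bubble or an edge is {\it mixed} if its two vertices have different colours, and a graph without mixed bubbles is {\it plain}. A term proportional to $\cD$ is a difference of two graphs related by a {\it flip}, which exchanges the colours in a mixed bubble.

Working modulo $\cD$ therefore amounts to replacing each mixed bubble by a mark $K$ on an edge. We call this {\it reduction}, and record $j$ marks on an edge $e$ by a factor $k_e^j$. An irreducible constraint takes the form
\be
\cH_a=\sum_G\frac{F_G(k)}{|{\rm Aut}\,G|}\,G_a .
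\label{eq:general}
\ee
Here $G$ runs over the irreducible graphs with one leg, and automorphisms act on half-edges. The coefficient $F_G$ is an automorphism invariant polynomial in the $k_e$ of the internal edges. A graph $G$ may still contain a mixed bubble, but then every monomial of $F_G$ marks one of the two edges of that bubble. Below, the vertices of $G$ are always counted without the marks.

Suppose that (iii) holds. By averaging over $O(N)$, the structure functions can be taken to be covariant. They are then sums of graphs, since all $O(N)$-covariant polynomials are generated by index contractions \cite{Weyl}. A term proportional to $\cH_c$ is either disconnected or has a bridge with both terminals on the same side. Each side of such a bridge has an odd number of vertices, so the bridge survives reduction. Comparing the terms of degree at most $2n-2$ gives the necessary condition
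\be
\hbox{after reduction, no irreducible graph occurs in }\{\cH_a,\cH_b\}.
\label{eq:closure}
\ee
In this condition marks are allowed on the legs as well. Only \eq{eq:closure} will be used to prove (B) and (C).

\section{Poisson bracket of Hamiltonian constraints}
\label{sec:poisson}

The brackets between marks vanish modulo $\cD$. The remaining terms are of two kinds.

A {\it vertex gluing} removes vertices $v\in G$ and $w\in G'$ of opposite colours, and joins their three edges pairwise. An {\it edge gluing} comes from the bracket of a mark with a vertex. It cuts one internal edge in each graph, and joins the ends of one to the ends of the other. The insertion on a leg, which is the first term of \eq{eq:variation}, is proportional to $\cH$ and is dropped.

Let $e$ have the end vertices $x,y$, and put $\eta_x=1$ or $-1$ according as $x$ is $M$ or $\pi$. When $e$ is cut, let $k_1$ and $k_2$ be the variables of the new edges at $x$ and $y$. Write $F_i$ for $F$ at $k_e=k_i$. By \eq{eq:gl}, removing a mark from $e$ and acting on the two ends of $e$ give respectively
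\be
\nabla_eF=\frac{F_1-F_2}{k_1-k_2},\qquad \Sigma_eF=\eta_xF_2+\eta_yF_1 .
\ee

For a set $U$ of vertices and terminals, let $d(U)$ be the number of edges with exactly one end in $U$. These edges are said to {\it bound} $U$. An {\it $r$-cut} of a two-leg graph $\Gamma$ is a set $X$ with $a\in X$, $b\notin X$ and $d(X)=r$.

A 3-cut defines one-leg graphs $G_X$ and $G'_X$, by closing $X$ with a new vertex $v$ and its complement $X^c$ with a new vertex $w$. A 2-cut defines $G_X$ and $G'_X$ by closing the two sides with edges $e$ and $e'$. With the weights of \eq{eq:general}, orbit counting converts the sum over gluings into a sum over cuts. Twice the coefficient of an irreducible $\Gamma/|{\rm Aut}\,\Gamma|$ is
\be
\sum_{\text{3-cuts}}\epsilon(X)\,F_{G_X}F_{G'_X}
+\sum_{\text{2-cuts}}\bigl(\Sigma_eF_{G_X}\,\nabla_{e'}F_{G'_X}-\nabla_eF_{G_X}\,\Sigma_{e'}F_{G'_X}\bigr).
\label{eq:cuts}
\ee
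The first sum includes the two choices $(v,w)=(M,\pi)$ and $(\pi,M)$. These are called {\it positive} and {\it negative}, and have $\epsilon=\pm1$. If $\cH_a$ is scale covariant, the colours in $X$ allow at most one of the choices.

Two qualifications apply to \eq{eq:cuts}. It omits the vertex gluings of one-vertex graphs, which contribute to none of the coefficients used below. Also, a gluing can create an unmarked mixed bubble, whose reduction lowers the number of vertices. An edge gluing can do so only if both graphs have one vertex.

\section{Small cuts of irreducible graphs}
\label{sec:cuts}

Counting edges gives the standard cut inequalities
\be
d(U\cap V)+d(U\cup V)\leq d(U)+d(V),\qquad d(U\sm V)+d(V\sm U)\leq d(U)+d(V).
\label{eq:submod}
\ee
In an irreducible graph, a {\it chain} is a non-empty proper set of vertices with $d=2$. A chain is connected and contains no root. By \eq{eq:submod}, the intersection and the union of two overlapping chains are chains.

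A chain that contains no smaller chain is an {\it atom}. Thus no chain splits an atom, distinct atoms are disjoint, and every non-empty proper subset of an atom has $d\geq3$. A one-leg graph with at least three vertices has an atom, since its non-root vertices form a chain. In a graph with at least three vertices, every bubble is an atom. The other atoms are called {\it large}.

A vertex in a one-leg graph with at least three vertices is {\it interior} if none of its edges bounds a chain. The root is not interior. In a large atom, all the vertices are interior except the two on the bounding edges. Each interior vertex of a large atom has three distinct neighbours in it, and so has an interior neighbour.

Let $\Gamma$ be a vertex gluing of irreducible graphs $G,G'$ with $m\geq3$ vertices each, where $w$ is not a root.

\medskip\noindent
{\bf (F1)} {\it If $v$ is not a root, then $\Gamma$ is irreducible, and no 2-cut of $\Gamma$ splits $Z'-w$ for an atom $Z'$ of $G'$.}

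The graph $G-v$ is connected, since otherwise one of the edges at $v$ would be a bridge. Given a bipartition of $\Gamma$, replace $G-v$ by $w$. If the vertices of $G-v$ lie on one side, put $w$ on that side. Otherwise an edge of $G-v$ was cut, and we put $w$ with the majority of its neighbours. In both cases the number of cut edges does not increase. This proves the second claim. The same argument with $G$ and $G'$ exchanged then gives the first.

\medskip\noindent
{\bf (F2)} {\it Suppose that $\Gamma$ is irreducible and has an atom meeting both $G-v$ and $G'-w$. Then an edge at $v$ bounding a chain that contains $v$ has been glued to an edge at $w$ bounding a chain that contains $w$.}

The two parts $W_1,W_2$ of the atom have $d\geq3$. If $j$ edges join them, then $d(W_1)+d(W_2)=2+2j$, so $j\geq2$. For $j=3$ one would have $d(W_1\cup v)+d(W_2\cup w)=2$, although the two terms are at least $1$ and $2$. So $j=2$ and $d(W_1)=d(W_2)=3$. Then $W_1\cup v$ and $W_2\cup w$ are chains bounded by the third pair of edges.

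\medskip
Next let $X,Y$ be $r$-cuts of an irreducible $\Gamma$, neither containing the other. Put
\[
A=X\cap Y,\qquad B=(X\cup Y)^c,\qquad C=X\sm Y,\qquad E=Y\sm X,
\]
and let $[AB]$ be the number of edges between $A$ and $B$, and so on. Then
\be
\begin{gathered}
d(C)+d(E)=2r-2[AB],\\
d(A)=r-d(C)+2[AC],\qquad d(B)=r-d(C)+2[BC].
\end{gathered}
\label{eq:four}
\ee
The last two equations also hold with $E$ in place of $C$. Since $d(C),d(E)\geq2$ and $d(A),d(B)\geq1$, the case $r=2$ is immediate.

\medskip\noindent
{\bf (F3)} {\it For $r=2$, $C$ and $E$ are chains, each joined by one edge to $A$ and by one to $B$. Thus $C$ is a chain of $G_X$ bounded by $e$, and $E$ is a chain of $G'_X$ bounded by $e'$.}

\medskip
A 3-cut is {\it balanced} if it has equally many vertices on its two sides.

\medskip\noindent
{\bf (F4)} {\it Let $X\neq Y$ be balanced 3-cuts, and let $w$ be interior in $G'_X$. Then one of the following holds.
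\begin{itemize}
\item[(a)] $A=\{a\}$, $B=\{b\}$, and $v$ is the root of $G_X$.
\item[(b)] $C$ is a chain, $[AC]=[BC]=1$ and $[AE]=[BE]=2$.
\item[(c)] $C\cup v$ is a chain of $G_X$, $d(E)=3$, $[AC]=[AE]=1$ and $[BC]=[BE]=2$.
\end{itemize}
In none of these cases is $v$ interior.}

Balance gives $|A|=|B|$ and $|C|=|E|$, so $d(C)$ and $d(E)$ have the same parity. If $A=\{a\}$, then $E=X^c-b$ has $d(E)=4$. Hence $d(C)=2$, which is (a). Otherwise $d(A),d(B)\geq2$. If $d(E)=2$, then \eq{eq:four} gives $[AE]=1$, so an edge at $w$ bounds the chain $E$. This is excluded. If $d(C)=2$ and $d(E)=4$, then \eq{eq:four} gives (b).

The remaining case is $d(C)=d(E)=3$. Here $d(A)=2[AC]=2[AE]$, $d(B)=2[BC]=2[BE]$ and $[AC]+[BC]\leq3$. The value $d(B)=2$ would make $E\cup w$ a chain bounded by an edge at $w$. So $d(B)=4$ and $d(A)=2$, which is (c). Finally, the edge from $C$ to $B$ in (b), and that from $A$ to $E$ in (c), become edges at $v$ which bound a chain.

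\section{Solutions to the closure condition}
\label{sec:solution}

Let $\cH_a$ be scale covariant and satisfy \eq{eq:closure}. Let $m$ be the largest number of vertices of a graph with $F_G\neq0$, and call the graphs attaining it {\it top graphs}. A mark contains one $M$ and one $\pi$. All the top graphs therefore have the same number $p$ of $\pi$-vertices and the same number $q$ of $M$-vertices.

\medskip\noindent
{\bf Step 1. The interior vertices of the top graphs all have the same colour.}

Otherwise glue an interior $M$-vertex to an interior $\pi$-vertex. By (F1) and (F2), the resulting $\Gamma$ is irreducible and has no new bubble. It has $2m-2$ vertices, so its coefficient comes from balanced 3-cuts and from 2-cuts with $m-2$ vertices on one side. By (F4) there is only one balanced 3-cut. A 2-cut of the stated size would give two of them, by adding to the smaller side either of its two neighbours. The coefficient is thus $F_GF_{G'}\neq0$, contrary to \eq{eq:closure}.

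\medskip\noindent
{\bf Step 2. The dependence of the top graphs on the marks.}

Let $e_0$ be an internal edge of a top graph $G_0$ which bounds no chain, and write $F^0=F_{G_0}$. Glue it to any internal edge $e$ of any top graph $G$. The result has $2m$ vertices. By (F3) it has only one 2-cut with $m$ vertices on each side. Hence
\be
\Sigma_eF_G\,\nabla_{e_0}F^0=\nabla_eF_G\,\Sigma_{e_0}F^0 .
\label{eq:edge}
\ee
If $e$ is mixed, gluing it the other way round changes the sign of the left-hand side only. Provided that $\Sigma_{e_0}F^0\neq0$, it follows that $F_G$ does not depend on the $k_e$ of any mixed edge.

This shows that the top graphs are plain. Indeed, if $G_0$ had a mixed bubble, $F^0$ would depend on one of its edges. Taking that edge for both $e$ and $e_0$ gives a contradiction.

We can now choose $e_0$ with ends of equal colour, so that $\Sigma_{e_0}F^0\neq0$. Take the loop if $m=1$. Otherwise take an edge of a bubble or, using Step 1, an edge between two interior vertices of a large atom. Let $f(k_{e_0})$ be $F^0$ with its other variables fixed at generic real values.

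For an edge $e$ that is not mixed, \eq{eq:edge} reads $F_1f(k_2)=F_2f(k_1)$ if its ends have the same colour as those of $e_0$. If they have the other colour, it reads $F_1f(k_1)=F_2f(k_2)$. Therefore
\be
F_G={\rm const}\cdot\prod_e f(k_e)^{s_e},
\label{eq:product}
\ee
where $s_e=1$ and $s_e=-1$ in these two cases, and $s_e=0$ for a mixed edge.

If $p=0$ or $q=0$, then $m=|p-q|$, and scale covariance allows no graph with fewer vertices. All the $s_e$ equal $1$, and \eq{eq:product} is exactly \eq{eq:family}. To prove (B), it remains to exclude $p,q\geq1$.

\medskip\noindent
{\bf Step 3. Removal of the marks.}

Suppose that $p,q\geq1$. Set every $k_e$ equal to a number $\kappa$ with $f(\kappa)\neq0$. For plain graphs with $m$ vertices put $c(G)=F_G(\kappa)$. By \eq{eq:product}, this is non-zero on the top graphs. By \eq{eq:edge}, $\nabla_eF_G=\rho\,\Sigma_eF_G$ at this point for all the top graphs, with a single constant $\rho$.

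A graph $\hat G$ with $m$ vertices and exactly one mixed bubble is obtained by inserting that bubble into an edge $e$ of a graph $G$ with $m-2$ vertices. Put
\[
c(\hat G)=(\nabla_eF_G-\rho\,\Sigma_eF_G)(\kappa).
\]
This is invariant under the flip.

Consider a 2-cut $X_0$ with $m-2$ vertices in a plain graph with $2m-2$ vertices, and let $x,y$ be its outside neighbours. Its term in \eq{eq:cuts} is $-(\eta_x+\eta_y)\,c(\hat G)\,c(G')$. This is the sum of $\epsilon(X)c(G_X)c(G'_X)$ over $X=X_0\cup x$ and $X=X_0\cup y$. Every balanced 3-cut for which $G_X$ is not plain arises once in this way. The same holds on the side of $b$. Thus \eq{eq:closure} requires
\be
S(\Gamma)\equiv\sum_X\epsilon(X)\,c(G_X)\,c(G'_X)=0
\label{eq:S}
\ee
for every plain irreducible $\Gamma$ with $2m-2$ vertices. The sum is over the balanced 3-cuts for which at least one of $G_X,G'_X$ is plain.

\section{Exclusion of graphs with both colours}
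\label{sec:mixed}

This section constructs a $\Gamma$ which violates \eq{eq:S}. Note that a contributing cut contains $q-1$ vertices of colour $M$ if it is positive, and $q$ if it is negative.

Let $t$ be the least number of atoms of a plain graph with $c\neq0$, and call the graphs attaining it {\it minimal}. Since \eq{eq:S} is unchanged by an exchange of the colours, Step 1 leaves two cases.
\begin{itemize}
\item[I.] Some minimal graph has a large atom, and all the interior vertices of the top graphs are $\pi$.
\item[II.] All the atoms of the minimal graphs are bubbles, and one of them is a $\pi\pi$ bubble.
\end{itemize}

Call a pair $(G,v)$ {\it admissible} if $c(G)\neq0$ and either $G$ is plain or $v$ lies in its mixed bubble. Its {\it weight} is the number of atoms not containing $v$. Let $\tau$ be the least weight of an admissible pair with $v$ of colour $M$. Then $\tau\leq t$. If $\tau<t$, the vertex of such a pair lies in an atom. If $\tau=t$, no atom of a minimal graph contains an $M$-vertex.

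In both cases we shall glue such a pair $(G,v)$ of weight $\tau$ to a pair $(G',w)$, where $G'$ is minimal and $w$ is a $\pi$-vertex in an atom $Z'$. If $\tau=t$, the graph $G$ is taken to be minimal. The gluing will give an irreducible $\Gamma$ with no atom meeting both sides. So $\Gamma$ is plain and has $\tau+t-1$ atoms. Let $X$ be the positive cut given by the gluing, and let $B_0$ be $G'\sm Z'$ together with $b$.

Let $Y$ be any contributing cut, with new vertices $v'\in G_Y$ and $w'\in G'_Y$. Its two pairs are admissible, and their weights add up to at most $\tau+t-1$. A plain pair has weight at least $t-1$. A pair whose vertex is $M$, or lies in a mixed bubble, has weight at least $\tau$. These bounds must be attained, and this gives the following.
\begin{itemize}
\item[($*$)] If $\tau<t$, each of $v',w'$ lies in a mixed bubble or in an atom of a minimal graph. If $\tau=t$, the one of colour $\pi$ lies in an atom of a minimal graph.
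\end{itemize}

\subsection*{Case I}

Take $Z'$ large and $w$ interior in it, so that (F2) excludes new atoms. The remaining choices are as follows.
\begin{itemize}
\item If $v$ lies in a large atom $Z$, then $G$ is minimal. Take $(G',Z')$ to be a copy of $(G,Z)$.
\item If $v$ lies in a bubble $Z$, glue the edge at $v$ bounding $Z$ to an edge from $w$ to an interior vertex $y$.
\item If $\tau=t$, choose $(G,v)$ so that $v$ is not the root, whenever this is possible.
\end{itemize}

First suppose that $v$ is not the root, and let $Y\neq X$ contribute. Then (b) or (c) of (F4) holds. In both, $w$ has neighbours in $B$ and in $E$, so both sets meet $Z'-w$.

If $w'$ lies in an atom, deleting that atom from $Y^c$ leaves a set $B_1\ni b$ with $d(B_1)=2$. It misses $E$, so by (F1) it misses all of $Z'-w$. No edge joins $X$ to $B_0$, and hence $d(B_1\cap X)\leq1$. Thus $B_1\cap X$ is empty, and $C$ is a proper subset of the atom of $w'$. Likewise, if $v'$ lies in an atom, the rest of $Y$ misses $Z'-w$ and then $B_0$. In that event $E$ is a proper subset of the atom of $v'$.

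If $\tau=t$, then $v$ lies in no atom. Since $C$ or $C\cup v$ is a chain, $C$ contains an atom, and so $w'$ lies in none. By ($*$), $Y$ is negative and $E$ lies in an atom without $M$-vertices. But a negative cut has more $M$-vertices than $X$, so $E$ must contain one. Hence no such $Y$ exists.

If $\tau<t$, then by ($*$) neither $C$ nor $E$ contains a chain, so (c) holds. The chains $Z\subset C\cup v$ share their bounding edge at $v$, so their difference is empty or a chain. Therefore $C=Z-v$. By \eq{eq:submod},
\[
d(E\sm Z')\leq5-d(Z'\sm E)\leq2,
\]
so $E\subset Z'-w$. This inclusion is proper, and $|C|=|E|$ gives $|Z|<|Z'|$. By our choices, $Z$ is then a bubble $\{v,x\}$, with $C=\{x\}$ and $E=\{y\}$. If $x$ is $M$, then $Y$ has $q-2$ vertices of colour $M$ and does not contribute. If $x$ is $\pi$, then $G_Y$ is the flip of $G$ and $G'_Y\cong G'$, so $Y$ contributes the same amount as $X$. In either event $S(\Gamma)\neq0$.

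Now suppose that $v$ is the root. Then $\tau=t$, and the root is the only $M$-vertex of every minimal graph. The gluing deletes an edge $wx$ of $G'$, attaches $a$ to $x$, and replaces $w$ by the chain $G-v$. Since $wx$ bounds no chain, $\Gamma$ is irreducible. Its root $x$ is $\pi$, so by ($*$) no negative cut contributes.

Let $Y\neq X$ be a positive contributing cut. Case (a) of (F4) would make $Y$ negative, and (c) would put the root in a chain, so (b) holds. By ($*$), $w'$ lies in an atom $Z''$, which is disjoint from the chain $C$. One edge bounding $Z''$ joins $w'$ to $C$. The other does not end in $C$, since otherwise $d(Z''\cup C)=0$. It follows that $(Z''-w')\cup E\cup w$ is a chain of $G'$, bounded by this other edge and by the edge from $w$ to $B$. This is impossible, since $w$ is interior. Again $S(\Gamma)\neq0$.

\subsection*{Case II}

Consider all the minimal graphs $G'$, all their $\pi\pi$ bubbles $Z'$, and both edges $e'$ bounding $Z'$. Let $C_0$ be the largest chain in $B_0$ bounded by $e'$, or the empty set if there is none. Make the choice for which $|C_0|$ is greatest. Write $Z'=\{w,x\}$, with $e'$ at $w$.

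Let $\la v\ra$ be the smallest chain of $G$ containing $v$, or the set of all the vertices if $v$ is the root. Let $\Lambda$ be $G$ with $v$ recoloured as $\pi$. For a $\pi$-vertex $u$ of $\Lambda$, let $\Lambda^u$ be $\Lambda$ with $u$ recoloured as $M$. Call a vertex $u$ {\it active} if it is $\pi$ and $c(\Lambda^u)\neq0$. We choose an edge $e=vy$ with $y\in\la v\ra$, as follows.

If $\tau<t$, then $\la v\ra$ is a bubble, and $e$ is one of its two edges.

If $\tau=t$, choose $G$ minimal and $v$ of colour $M$ with $|\la v\ra|$ as small as possible. The vertex $v$ is active. No vertex $u$ in an atom is active, since $(\Lambda^u,u)$ would be admissible with weight $t-1$. The connected set $\la v\ra$ contains an atom, so it contains an edge from an active vertex $u$ to an inactive vertex $y$. The graph $\Lambda^u$ is minimal and $\la u\ra\subset\la v\ra$, so $\la u\ra=\la v\ra$. Replacing $(G,v)$ by $(\Lambda^u,u)$, we obtain $e=vy$ with $y$ inactive.

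Any chain $C$ bounded by $e$ contains $y$ and not $v$, because a chain containing $v$ contains $y$. Moreover
\be
C\subset\la v\ra,
\label{eq:inside}
\ee
since otherwise \eq{eq:submod} would make $\la v\ra\sm C$ a smaller chain containing $v$.

Glue $v$ to $w$ so that $e$ meets $e'$. Then $x$ takes the place of $v$, and $\Gamma$ is $\Lambda$ with $B_0$ inserted into $e$, the edge $e'$ ending at $y$. This is an edge gluing of irreducible graphs, so it is irreducible. By (F2) it has no new atom. According to ($*$), a contributing cut $Y$ is of one of two types.

In the first type, either $\tau<t$, or $\tau=t$ and $Y$ is positive. Then $w'$ lies in a bubble. Deleting its partner from $Y^c$ leaves a set $B_1$ with $d(B_1)=2$ and $|B_1|=|B_0|$. Suppose that $B_1\neq B_0$. By (F3), $B_1=(B_0\sm E)\cup C$, where $C$ is a chain of $\Lambda$ bounded by $e$. For $\tau<t$ this is impossible, since $e$ lies inside an atom.

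For $\tau=t$, the chain $C$ contains $y$, so $E$ is a chain in $B_0$ bounded by the edge at $x$. The chains $E$ and $C_0$ are disjoint. Otherwise their union would be a chain bounded by both edges leaving $B_0$, and $b$ would be disconnected from it. So $C\cup C_0$ is a chain of the minimal graph $G'_Y$, adjacent to its $\pi\pi$ bubble and larger than $C_0$. This contradicts the choice of $C_0$.

Thus $B_1=B_0$, and the only candidate other than $X$ has $Y^c=B_0\cup y$. If $y$ is $M$, the colour count excludes it. If $y$ is $\pi$, it contributes $c(\Lambda^y)c(G')$. For $\tau=t$ this vanishes. For $\tau<t$, the graph $\Lambda^y$ is the flip of $G$, and the contribution equals that of $X$.

In the second type, $\tau=t$ and $Y$ is negative. Then $v'$ lies in a $\pi\pi$ bubble of the minimal graph $G_Y$. Deleting its partner from $Y$ leaves a 2-cut $A_1$ with $m-2$ vertices, of which $q$ are $M$. The 2-cut $B_0^c$ has $m$ vertices, of which $q-1$ are $M$, so neither contains the other. By (F3), $C=B_0^c\sm A_1$ is a chain bounded by $e$, and $E=A_1\cap B_0$ is a chain of $G_Y$. The latter contains an $M$-vertex, and \eq{eq:inside} gives
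\[
|E|=|C|-2<|\la v\ra| .
\]
This contradicts the choice of $(G,v)$, so the second type does not occur.

Therefore $S(\Gamma)\neq0$ in Case II as well. This excludes $p,q\geq1$ and completes the proof of (B).

\section{Hamiltonian constraints quadratic in the momenta}
\label{sec:quadratic}

We now drop scale covariance. Let $\cH_a={\cal T}_a+{\cal U}_a$ be irreducible, where ${\cal T}_a\neq0$ has degree two in $\pi$ and ${\cal U}_a$ depends only on $M$. Condition \eq{eq:closure} holds separately for each degree in $\pi$ and in $M$. The components of ${\cal T}_a$ of highest and of lowest degree in $M$ therefore satisfy \eq{eq:closure} by themselves.

By the preceding two sections, each of these components has the form \eq{eq:family}, and homogeneity forces $f\propto k^j$. A graph with $m$ vertices has $(3m-1)/2$ internal edges. The degree in $\pi$ is thus
\be
\frac{j(3m-1)}2\quad(\Phi=M),\qquad m+\frac{j(3m-1)}2\quad(\Phi=\pi).
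\label{eq:degree}
\ee
Since $m$ is odd, this equals two only for $m=1$, with $j=2$ and $j=1$ respectively. The degree in $M$ is odd, so there are no intermediate components, and
\be
{\cal T}_a=\alpha\,\pi_{abc}K_{bc}+\beta\,M_{abc}(K^2)_{bc}.
\ee

Consider the mixed bubble with the leg $a$ on $M$ and the leg $b$ on $\pi$. The part of its coefficient \eq{eq:cuts} with two marks is
\[
\alpha\beta\bigl[k_1^2+k_2^2+(k_1+k_2)^2\bigr].
\]
Hence $\alpha\beta=0$.

Suppose that ${\cal U}_a$ contains a graph $G$ with at least three vertices and coefficient $F_G=\gamma\neq0$. Give $G$ the terminal $b$, and form $\Gamma$ by subdividing an internal edge with a new vertex carrying the leg $a$.

If $\alpha\neq0$, colour the new vertex $\pi$. The only $\pi$-vertex available is that of ${\cal T}_a$, and a vertex gluing would remove it. A single 2-cut therefore contributes, and it gives $-2\alpha\gamma\neq0$.

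If $\beta\neq0$, colour the new vertex $M$. The terms with one mark come from the two 2-cuts which isolate a root. They give
\[
-2\beta\gamma(k_1+k_2)+2\beta\gamma'(k_3+k_4)
\]
for some $\gamma'$, where $1,2$ and $3,4$ are the internal edges at the two roots. These pairs of edges are different, because $\Gamma$ has more than two vertices. The sum is therefore non-zero.

Thus ${\cal U}_a=\lambda M_{abb}$, and $\cH_a$ is a multiple of \eq{eq:cubic} or \eq{eq:quintic}. Both are first class, by \cite{unique} and by (A) respectively. This proves (C).

The same argument applies to the component of highest degree in $\pi$ of any irreducible constraint. By \eq{eq:degree}, this component cannot have degree four in $\pi$ and one in $M$. Hence \eq{eq:cubic} and \eq{eq:quintic} also exhaust the momentum dependent irreducible solutions of (i)--(iv) of total degree at most five.

\section{Summary and future prospects}
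\label{sec:summary}

The uniqueness of the canonical tensor model depends on the cubic bound. Without it, the other assumptions of \cite{unique} admit infinitely many inequivalent Hamiltonian constraints. Closure is nevertheless restrictive at every degree. Among irreducible constraints, the scale covariant ones are all given by \eq{eq:family}. The time reversal invariant ones that are quadratic in the momenta, like the Hamiltonian constraint of general relativity, are just \eq{eq:cubic} and \eq{eq:quintic}.

The classification has limits. It has been proved only for real symmetric tensors with $N\geq3n-2$. It does not cover general constraints that are neither scale covariant nor quadratic in $\pi$. Also, irreducibility is stronger than connectedness, and it cannot be replaced by (vi) in (B). To see this, regard $\pi_a=(\pi_{abc})$ as a matrix and put
\be
\omega_{abcde}=\tr\bigl(\pi_{[a}\pi_b\pi_c\pi_d\pi_{e]}\bigr),\qquad
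\cH_a=\omega_{abcde}\,\omega_{fbcde}\,M_{fgg}.
\label{eq:reducible}
\ee
The symmetries of a pentagon are even permutations, so $\omega\neq0$ for large $N$. The function $\xi_fM_{fgg}$ shifts $\pi_{abc}$ by a multiple of $\xi_a\delta_{bc}+\xi_b\delta_{ca}+\xi_c\delta_{ab}$. In the variation of $\omega$, the first term gives an antisymmetrized trace of four matrices, which vanishes. The other two put two antisymmetrized indices on the same $\pi$, and also vanish. Thus $\omega$ commutes with $M_{fgg}$, and $\{\cH_a,\cH_b\}=0$. The constraint \eq{eq:reducible} is scale covariant and satisfies all the assumptions except (v). Its reduced graphs contain both colours, so it is not of the form \eq{eq:family}. The classification of such reducible constraints remains open.

The next questions concern the quintic model with $\lambda\leq0$. One is whether its algebra survives quantization. Another is whether it has a continuum limit comparable to that of the cubic model \cite{SS,CSS}. The answers would show whether the relation to general relativity selects \eq{eq:cubic} among the first class systems found here.

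\end{document}
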